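# An exact formula for general spectral correlation functions of β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fyodorov–Strahov formula for averaged products and ratios of characteristic polynomials is extended from $\beta=2$ to every $\beta>0$ for the Gaussian, Laguerre and Jacobi weights. The answer is a finite sum of multi-variable orthogonal polynomials multiplied by multi-variable Cauchy transforms. Neither the number of terms nor the dimension of the integrals depends on the matrix size, and the singularities may lie on both sides of the real axis. For $\beta\ne2$ this structure fails for general weights. We also compute the scaling limit at the centre of the Gaussian spectrum for all $\beta$. For rational $\beta$ we obtain the bulk limit of balanced ratios for every regular one-cut potential.

## 1. Introduction

Heine's formula identifies an orthogonal polynomial with an averaged characteristic polynomial. Put $\theta=\beta/2$ and $\triangle(x)=\prod_{i<j}(x_i-x_j)$, and let $\langle\cdot\rangle_{N,w}$ denote the average with density proportional to
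$$|\triangle(x)|^{2\theta}\prod_{i=1}^N w(x_i).$$
If $\beta=2$, the average of $\mathcal Z_N[\mu]=\prod_i(\mu-x_i)$ is the monic orthogonal polynomial $\pi_N(\mu)$ of the weight $w$. The general correlation function of this kind is
$$\mathcal K_N(\epsilon,\mu)=\Big\langle \prod_{l=1}^L\mathcal Z_N[\mu_l]\prod_{m=1}^M\mathcal Z_N^{-\theta}[\epsilon_m]\Big\rangle_{N,w},\qquad \mathcal Z_N^{-\theta}[\epsilon]=\prod_i(\epsilon-x_i)^{-\theta}.\tag{1}$$
We use principal branches and assume $\operatorname{Im}\epsilon_m\neq0$ and $M\le N$. For rational $\theta=r/r'$ ordinary ratios are included, because
$$\mathcal Z_N^{-1}=\mathcal Z_N^{\,r-1}(\mathcal Z_N^{-\theta})^{r'}.\tag{2}$$

For $\beta=2$, Fyodorov and Strahov [1] expressed (1) as a determinant of size $L+M$ made of the polynomials $\pi_j(\mu_l)$ and their Cauchy transforms $h_j(\epsilon_m)$. Its Laplace expansion has $\binom{L+M}{M}$ terms:
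$$\mathcal K_N\propto\sum_{\lambda\subset L^M}(-1)^{|\lambda|}\,\frac{\det[h_{N+\lambda_j-j}(\epsilon_m)]}{\triangle(\epsilon)}\;\frac{\det[\pi_{\lambda^*_j+L-j}(\mu_l)]}{\triangle(\mu)}.\tag{3}$$
Here $\lambda$ runs over partitions with at most $M$ rows and $L$ columns, $\lambda'$ is the conjugate partition, and $\lambda^*=(N-\lambda'_L,\dots,N-\lambda'_1)$.

What remains of (3) at other values of $\beta$? The case $\beta=2$ was developed further in [2,3,4], and Pfaffian formulas for integer powers at $\beta=1,4$ were found in [5,6]. For general $\beta$, reduced integrals are known for products alone and for inverse powers alone [7,8], and the limits of products were found in [9]. Mixed ratios were expressed as infinite series of super-Jack polynomials by Matsumoto [10] and by Desrosiers and Liu [11]; see also [12]. Bourgade and Huang [13] recently used the differential equations obeyed by such ratios to characterize the $\mathrm{Sine}_\beta$ process at rational $\beta$. Assiotis and Najnudel [14] represented its correlation functions through a random entire function.

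We show that the finite formula (3) itself extends to all $\beta$. The classical weights, each with its polynomial $\sigma$, are
$$(w,\sigma)=(e^{-x^2/2},\,1),\qquad(x^{a-1}e^{-x},\,x),\qquad(x^{a-1}(1-x)^{b-1},\,x(1-x)),$$
on $\mathbb R$, $(0,\infty)$ and $(0,1)$, with $a,b>0$. Define
$$w_n=w\,\sigma^{\theta(N-n)},\qquad \tilde w=\sigma^{-1}(\sigma w)^{1/\theta}.$$

Let $P_\lambda$ be the monic Jack polynomial with Jack parameter $1/\theta$. In $n$ variables, let $\pi_\lambda$ be $P_\lambda$ minus its orthogonal projection, under $\langle\cdot\rangle_{n,w_n}$, onto the symmetric polynomials of degree less than $|\lambda|$. These are the multi-variable Hermite, Laguerre and Jacobi polynomials [7]. A tilde indicates that $\theta$ is replaced by $1/\theta$ and the weight by $\tilde w$. We write $[c]_\lambda=\prod_i(c-\theta(i-1))_{\lambda_i}$.

**Theorem 1.** *For every $\beta>0$, every classical weight, all $L$ and all $M\le N$,*
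$$\boxed{\ \mathcal K_N(\epsilon,\mu)=\sum_{\lambda\subset L^M}(-1)^{|\lambda|}\,\gamma_\lambda\,h_\lambda(\epsilon_1,\dots,\epsilon_M)\,\tilde\pi_{\lambda^*}(\mu_1,\dots,\mu_L)\ }\tag{4}$$
*where*
$$h_\lambda(\epsilon)=\big\langle\pi_\lambda(y)\,\mathcal C_N(\epsilon,y)\big\rangle_{M,w_M}$$
*and $\mathcal C_N$ is the explicit kernel (10). In the Jacobi case with $M<N$,*
$$\gamma_\lambda=\frac{[a+b+\theta(N-2)]_\lambda}{[a+b+\theta(2N-M-2)]_\lambda},$$
*and $\gamma_\lambda=1$ otherwise.*

For $M=1$ the kernel is $(\epsilon-y)^{-\theta N}$. In general $h_\lambda$ is an integral of dimension $M(M+1)$ in which $N$ is only a parameter. At $\beta=2$, formula (4) agrees with (3) term by term, since the polynomials in $\mu$ are the same and are linearly independent.

Formula (3) allows any weight. We shall see that no other $\beta$ has this property at finite $N$. General potentials do return in the scaling limit. Let $M_+$ and $M_-$ count the $\epsilon_m$ in the upper and lower half-planes, and put
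$$Q=L-\theta M,\qquad k_0=\tfrac12(L-\theta M_++\theta M_-).$$

**Theorem 2.** *Let $F_k$ be the explicit functions (22). The following hold locally uniformly for $u\in\mathbb C^L$ and $v\in(\mathbb C\setminus\mathbb R)^M$.*

*(a) For every $\beta>0$ and $w=e^{-x^2/2}$,*
$$\mathcal K_N\Big(v\sqrt{\tfrac\theta N},u\sqrt{\tfrac\theta N}\Big)=\Big(\frac{\theta N}{e}\Big)^{NQ/2}\sum_{k=0}^Le^{i\pi N(k_0-k)}(\theta N)^{[Q^2/4-(k-k_0)^2]/\theta}\big(F_k(v,u)+o(1)\big).\tag{5}$$

*(b) Suppose that $L=\theta M$ and that $\theta M_-$ is an integer. Let $w=e^{-\theta NV}$, where $V$ is regular in the sense of section 6. Let $E$ be interior to the support of the equilibrium measure, and let $\rho$ be the equilibrium density at $E$. Then*
$$\lim_{N\to\infty}\mathcal K_N\Big(E+\frac v{\pi\rho N},E+\frac u{\pi\rho N}\Big)=\exp\Big\{\frac{V'(E)}{2\pi\rho}\Big(\sum u_l-\theta\sum v_m\Big)\Big\}F_{\theta M_-}(v,u).\tag{6}$$

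At $\beta=1$, (1) is the GOE correlation function with square roots whose systematic evaluation was proposed by Fyodorov and Nock [15]. They computed the limits for $(L,M)=(1,2)$, $(2,2)$ and a special case of $(2,4)$. Part (a) covers all $L,M$ at the centre of the spectrum.

By (2), part (b) gives the limit of $\langle\prod_{j=1}^J\mathcal Z_N[\mu_j]/\mathcal Z_N[\epsilon_j]\rangle$ for every rational $\beta$ and every placement of the poles. This extends the limits found for $\beta=1,2,4$ in [3,5]. For general $\beta$, Valkó and Virág [16] evaluated the corresponding moments of the stochastic zeta function when all poles lie in one half-plane.

Our method uses the random rational functions of Dixon, Anderson, and Forrester and Rains [17,18]. It also uses a general-$\beta$ analogue of the non-compact Itzykson–Zuber integral of [19], and a dual Cauchy identity due in the Jacobi case to Mimachi [20]. Identities of the last kind were applied to characteristic polynomials at $\beta=2$ in [21].

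Section 2 represents the denominator of (1) through $M$ variables. Section 3 computes its pairing with the orthogonal polynomials, and section 4 completes the proof of Theorem 1. Section 5 turns (4) into a duality relation for the Gaussian weight, from which Theorem 2 is derived in section 6.

## 2. Inverse powers of characteristic polynomials as averages over corners

Write $\chi_x(t)=\prod_j(t-x_j)$ and $\operatorname{tr}x=\sum_jx_j$. If $x$ has $n$ entries and $\sum_j\omega_j=1$, let $x^\omega$ denote the $n-1$ zeros of
$$\sum_j\omega_j\,\frac{\chi_x(t)}{t-x_j}.$$
Note that $\operatorname{tr}x-\operatorname{tr}x^\omega=\sum\omega_jx_j$. When $x$ is real and $\omega$ has the Dirichlet law with all parameters $\theta$, we call $y=x^\omega$ a *corner* of $x$.

Let $B(x,z)={}_0F_0^{(1/\theta)}(x;z)$ be the multi-variable Bessel function. It is entire and symmetric in the entries of each argument. It satisfies $B(x,z)=B(z,x)$, $B(cx,z)=B(x,cz)$ and $B(0,z)=1$. For real $x$,
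$$|B(x,z)|\le\exp\Big(\sum_j|x_j|\,\max_j|\operatorname{Re}z_j|\Big).$$
We use the known branching rules [22,23], where $\lambda$ has at most $n-1$ rows:
$$\mathbb E[P_\lambda(y)\mid x]=\frac{[\theta(n-1)]_\lambda}{[\theta n]_\lambda}P_\lambda(x),\tag{7}$$
$$B(x,z)=\mathbb E\big[B(y,(z_1,\dots,z_{n-1}))\,e^{z_n(\operatorname{tr}x-\operatorname{tr}y)}\mid x\big].\tag{8}$$

To allow singularities in both half-planes, we replace the simplex in (8) by another chamber of the same hyperplane. Put $s_m=\operatorname{sgn}\operatorname{Im}\epsilon_m$ and $z_m=-is_m\epsilon_m$, so that $\operatorname{Re}z_m>0$. For $p\in(\mathbb R\setminus0)^M$ define recursively
$$A(p,\epsilon)=\int_{\substack{\sum\omega_j=1\\ s_M\omega_jp_j>0}}\ \prod_j|\omega_j|^{\theta-1}\,e^{i\epsilon_M\sum\omega_jp_j}\,A\big(p^\omega,(\epsilon_1,\dots,\epsilon_{M-1})\big)\,d\omega,\tag{9}$$
with $d\omega=d\omega_1\cdots d\omega_{M-1}$ and $A=1$ for $M=0$. Thus $A=e^{i\epsilon p}\mathbf 1_{sp>0}$ for $M=1$. The kernel in Theorem 1 is
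$$\mathcal C_N(\epsilon,y)=c_N\int|\triangle(p)|^{2\theta}\prod_m|p_m|^{\theta(N-M+1)-1}A(p,\epsilon)\,B(p,-iy)\,dp,\tag{10}$$
$$c_N=\frac{e^{-i\pi\theta N(M_+-M_-)/2}}{\Gamma(\theta)^{M(M-1)/2}\prod_{m=1}^M\Gamma(\theta(N-m+1))}.$$
Integrals over $p$, and later over $q$, run over real vectors with decreasing entries.

We shall prove that (10) converges absolutely and is bounded in $y\in\mathbb R^M$, and that for every $x\in\mathbb R^N$
$$\prod_{m=1}^M\mathcal Z_N^{-\theta}[\epsilon_m]=\mathbb E\big[\mathcal C_N(\epsilon,y)\mid x\big],\tag{11}$$
where $y$ is obtained from $x$ by taking $N-M$ successive corners.

**The function $A$.** For $p'=p^\omega$ we have
$$\frac{t\,\chi_{p'}(t)}{\chi_p(t)}=1+\sum_j\frac{\omega_jp_j}{t-p_j}.\tag{12}$$
In (9) all these residues have sign $s_M$. Hence $(p',0)$ is real and interlaces with $p$, with $p$ displaced in the direction $s_M$. So $p'$ has one entry of sign $s_M$ fewer than $p$. By induction, $A$ vanishes unless $p$ has exactly $M_+$ positive entries.

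Let $\epsilon$ range over a compact set, and choose $\delta>0$ with $|\arg z_m|+2\delta<\pi/2$. For any $c>0$ put
$$S=\{t:\operatorname{Re}t>c,\ |\arg t|<\delta\}.$$
We claim that (9) converges and extends to a bounded holomorphic function of $p\in S^{M_+}\times(-S)^{M_-}$, symmetric within each group.

The set $S$ is the intersection of three half-planes $\operatorname{Re}(\nu t)>c_\nu$ with $c_\nu\ge0$. If $|\operatorname{Re}(\nu t)|\le c_\nu$, each number $s_M\omega_j/(\nu(p_j-t))$ has positive real part. Thus no entry of $p^\omega$ lies in these three strips, which contain the boundaries of $\pm S$. Deforming $p$ to a real point shows that $p^\omega$ stays in the domain required at level $M-1$.

A holomorphic function that is symmetric in each of two separated groups of zeros is holomorphic in the coefficients of the polynomial. By induction, the integrand of (9) is therefore holomorphic in $p$ and bounded by
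$$C\prod_j|\omega_j|^{\theta-1}e^{-c'|\omega_j|},\qquad c'>0.$$
This bound is integrable on the hyperplane: the largest $|\omega_j|$ is at least $1/M$, so its factor is bounded, and the other $\omega_j$ serve as coordinates. The claim follows.

**One factor.** For $r\in\mathbb R^N$, $g\in\mathbb R_+^N$ and $s=\pm1$, let $r\oplus sg$ denote the zeros of $\chi_r(t)\big(1-s\sum_ig_i/(t-r_i)\big)$. For $\operatorname{Re}z>0$,
$$B(r,-ix)\prod_i(z+isx_i)^{-\theta}=\int_{\mathbb R_+^N}B(r\oplus sg,-ix)\prod_i\frac{g_i^{\theta-1}e^{-zg_i}}{\Gamma(\theta)}\,dg.\tag{13}$$
This is the Pieri rule underlying $\beta$-Wishart ensembles (cf. [17,24]). We include a proof.

Take $\zeta\in\mathbb R^N$, real $z>\max|\zeta_i|$ and large $T$. Expand $B((r,T),(\zeta,z))$ by (8) in two ways, taking a corner $y$ of $(r,T)$ or a corner $y'$ of $(\zeta,z)$. With $\omega_i=g_i/T$ for $i\le N$, we find that
$$B(y,\zeta)\,e^{-z\sum g_i(1-r_i/T)}\qquad\text{and}\qquad B(y',r)\,e^{-\sum g_i(z-\zeta_i)}$$
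have the same integral against $(1-\sum g_i/T)^{\theta-1}\prod g_i^{\theta-1}dg$ over $\sum g_i<T$.

As $T\to\infty$, we have $y\to r\oplus g$ and $y'\to\zeta$. Interlacing gives $\sum|y_i|\le\sum|r_i|+\sum g_i(1-r_i/T)$, and $y'$ is bounded. Both functions are thus $O(e^{-c\sum g_i})$. The region $\sum g_i>T/2$ is exponentially negligible, and dominated convergence on the rest gives
$$\int B(r\oplus g,\zeta)\prod_i g_i^{\theta-1}e^{-zg_i}\,dg=\Gamma(\theta)^NB(r,\zeta)\prod_i(z-\zeta_i)^{-\theta}.$$
Both sides are holomorphic for $\operatorname{Re}z>\max|\operatorname{Re}\zeta_i|$. Setting $\zeta=-ix$ proves (13) for $s=1$. Replacing $(r,x)$ by $(-r,-x)$ gives $s=-1$.

**Several factors.** We prove by induction on $M$ that
$$\prod_{m,i}(z_m+is_mx_i)^{-\theta}=|c_N|\int|\triangle(p)|^{2\theta}\prod_m|p_m|^{\alpha-1}A(p,\epsilon)\,B\big((p,0^{N-M}),-ix\big)\,dp,\tag{14}$$
where $\alpha=\theta(N-M+1)$. The case $M=0$ is trivial.

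Write the case $M-1$ with integration variable $p'$, and apply (13) with $r=(p',0^{N-M+1})$. The variables $g_i$ attached to the zero entries occur only through their sum $g_0$, which has weight $g_0^{\alpha-1}e^{-z_Mg_0}/\Gamma(\alpha)$. Moreover $r\oplus s_Mg=(p,0^{N-M})$, where
$$\frac{\chi_p(t)}{t\,\chi_{p'}(t)}=1-\frac{s_Mg_0}{t}-\sum_{j=1}^{M-1}\frac{s_Mg_j}{t-p'_j}.$$
This is the reciprocal of (12). Hence $(p',g)$ and $(p,\omega)$ parametrize the same interlacing pairs $(p,p')$, and $s_M\sum_{j\ge0}g_j=\sum\omega_jp_j$.

Put $J=\prod_{j,k}|p_k-p'_j|^{\theta-1}$. Computing $\omega_j$ and $g_j$ as residues, and the Jacobians by Cauchy's determinant, we get
$$\prod_j|\omega_j|^{\theta-1}d\omega=|\triangle(p)|^{1-2\theta}|\triangle(p')|\,J\,dp',$$
$$g_0^{\alpha-1}\prod_{j\ge1}g_j^{\theta-1}dg=|\triangle(p')|^{1-2\theta}|\triangle(p)|\,J\prod_k|p_k|^{\alpha-1}\prod_j|p'_j|^{1-\alpha-\theta}\,dp.$$
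The last product cancels the power of $|p'_j|$ in the case $M-1$. The integral over $p'$ then becomes (9), which proves (14).

The same computation with $x=0$ and with $i\operatorname{Im}\epsilon$ in place of $\epsilon$ has positive integrands. Since $|B|\le1$ in (10) and (14), it justifies the interchanges and shows that $\mathcal C_N$ is bounded.

Finally, $\epsilon_m-x_i=is_m(z_m+is_mx_i)$ accounts for the phase of $c_N$. Applying (8) $N-M$ times gives $B((p,0^{N-M}),-ix)=\mathbb E[B(p,-iy)\mid x]$. So (14) implies (11).

## 3. Multi-variable Cauchy transforms of orthogonal polynomials

In this section we show that
$$\Big\langle\pi_\lambda(x)\prod_{m=1}^M\mathcal Z_N^{-\theta}[\epsilon_m]\Big\rangle_{N,w}=\begin{cases}\gamma_\lambda h_\lambda(\epsilon)&\text{if $\lambda$ has at most $M$ rows,}\\0&\text{otherwise.}\end{cases}\tag{15}$$

We need the Dixon–Anderson integrals and their limits in the following form ([17], [18, Ch. 4]). If $x$ has the law $\langle\cdot\rangle_{n,w_n}$, its corner $y$ has the law $\langle\cdot\rangle_{n-1,w_{n-1}}$. Given $y$, the $x_i$ are distributed as the zeros of
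$$t-g-\sum_j\frac{g_j}{t-y_j},\qquad 1-\frac{g_0}t-\sum_j\frac{g_j}{t-y_j},\qquad \frac{g_0}t+\sum_j\frac{g_j}{t-y_j}+\frac{g_n}{t-1}$$
in the Gaussian, Laguerre and Jacobi cases respectively. The coefficients are independent, and $g$ is standard normal. The others are Gamma variables of scale one. Their shapes are $\theta$ for $g_1,\dots,g_{n-1}$, $a+\theta(N-n)$ for $g_0$, and $b+\theta(N-n)$ for $g_n$.

Clearing denominators shows that the elementary symmetric function $e_k(x)$ is a polynomial in $y$ of degree at most $k$. Its part of degree $k$ is $e_k(x^\circ,0)$. Here $x^\circ=y$ in the first two cases. In the Jacobi case, $x^\circ$ consists of the zeros of
$$\frac{g_0+g_n}{t}+\sum_j\frac{g_j}{t-y_j}.$$
Thus $\mathbb E[\pi_\lambda(x)\mid y]$ is a symmetric polynomial of degree at most $|\lambda|$, with top part $\mathbb E P_\lambda(x^\circ,0)$. The top part vanishes if $\lambda$ has $n$ rows. Otherwise it equals $\kappa_nP_\lambda(y)$, where $\kappa_n=1$ in the first two cases. In the Jacobi case,
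$$\kappa_n=\frac{[c+\theta(n-2)]_\lambda}{[c+\theta(n-1)]_\lambda},\qquad c=a+b+2\theta(N-n).\tag{16}$$

To verify (16), regard the shape $c$ of $g_0+g_n$ as a free parameter. At $c=\theta$, the vector $x^\circ$ is a corner of $(y,0)$. Raising $c$ by an integer $j$ multiplies the Dirichlet density by a constant times $(\prod x_i^\circ/\prod y_i)^j$. Since $P_\lambda\prod_i(x^\circ_i)^j=P_{\lambda+(j^{n-1})}$, formula (7) for the partitions $\lambda+(j^{n-1})$ and $(j^{n-1})$ gives (16) at $c=\theta+j$. Dirichlet moments are rational in $c$, so (16) holds for all $c>0$.

The map $f\mapsto\mathbb E[f(y)\mid x]$ does not raise degrees, by (7). Hence $\mathbb E[\pi_\lambda(x)f(y)]=0$ for every symmetric $f$ of degree less than $|\lambda|$. Together with the top part, this determines the conditional expectation:
$$\mathbb E[\pi_\lambda(x)\mid y]=\kappa_n\pi_\lambda(y),$$
where the right side is zero if $\lambda$ has $n$ rows.

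Successive corners form a Markov chain, so we may iterate from $n=N$ down to $n=M+1$. The product of the $\kappa_n$ telescopes to $\gamma_\lambda$. Inserting (11) on the left of (15) and conditioning on the last corner proves (15).

The simplest case is $M=1$, $\lambda=\emptyset$:
$$\langle\mathcal Z_N^{-\theta}[\epsilon]\rangle_{N,w}=\langle(\epsilon-y)^{-\theta N}\rangle_{1,w_1}.$$
For $\theta=1$, integration by parts and the Rodrigues formula turn this into a multiple of the Cauchy transform of $\pi_{N-1}$, as in [1].

## 4. Proof of the formula for $\mathcal K_N(\epsilon,\mu)$

It remains to expand the numerator $\Pi=\prod_{l,i}(\mu_l-x_i)$. We use the dual Cauchy identity
$$\Pi=\sum_{\lambda\subset L^N}(-1)^{|\lambda|}\pi_\lambda(x)\,\tilde\pi_{\lambda^*}(\mu),\tag{17}$$
and give one proof for all three weights. Polynomials are taken symmetric in $x$ and in $\mu$ separately. Their scalar product is given by the product of the $(\theta,w)$-ensemble in $x$ and the $(1/\theta,\tilde w)$-ensemble in $\mu$. The main step is
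$$\Pi\ \text{ is orthogonal to every such polynomial of total degree less than }NL.\tag{18}$$

Let $\tau=(\sigma w)'/w$, which is a linear polynomial, and set
$$\mathcal D=\sum_i\Big(\sigma(x_i)\partial_{x_i}^2+\tau(x_i)\partial_{x_i}+\sum_{j\ne i}\frac{2\theta\sigma(x_i)}{x_i-x_j}\partial_{x_i}\Big)+\sum_l\Big(\theta\sigma(\mu_l)\partial_{\mu_l}^2+\tau(\mu_l)\partial_{\mu_l}+\sum_{k\ne l}\frac{2\sigma(\mu_l)}{\mu_l-\mu_k}\partial_{\mu_l}\Big).$$
This operator does not raise degrees, and it is symmetric by integration by parts.

In $\mathcal D\Pi/\Pi$ the terms containing $\tau$ add up to $\tau'NL$. The remaining terms group into second divided differences $\sigma[x_i,\mu_l,\mu_k]$ and $\theta\,\sigma[\mu_l,x_i,x_j]$. These are constant because $\deg\sigma\le2$. Therefore
$$\mathcal D\Pi=NL\Big(\tau'+\tfrac12\sigma''\big(L-1+\theta(N-1)\big)\Big)\Pi.$$

Let $E_d$ consist of the polynomials of degree at most $d$ that are orthogonal to all lower degrees. This space is invariant under $\mathcal D$. Passing to top homogeneous parts shows that $\mathcal D$ acts on it as $\tau'd+\sigma''D_d$, where $D_d$ does not depend on the weight.

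If $\sigma''=0$, the eigenvalue of $\Pi$ cannot occur on $E_d$ for $d<NL$, since $\tau'=-1$. In the Jacobi case $\tau'=-(a+b)$, and the same holds for all but finitely many values of $a+b$. This proves (18), the exceptional values following by continuity.

The right side of (17) also has property (18). Its top homogeneous part is $\Pi$, by the Jack identity [25, Ch. VI]
$$\Pi=\sum_{\lambda\subset L^N}(-1)^{|\lambda|}P_\lambda(x)\tilde P_{\lambda^*}(\mu).\tag{19}$$
The difference of the two sides of (17) is thus orthogonal to itself, and vanishes.

Now insert (17) in (1). By (15), only partitions with at most $M$ rows survive, and their contributions are the terms of (4). This proves Theorem 1. ∎

**General weights.** For $L=M=1$, both (3) and (4) say that the kernel $\mathcal K_N(\epsilon,\mu)$ has rank at most two. For $\beta\ne2$ and $N\ge2$, this fails for some arbitrarily small perturbations of any given weight.

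Indeed, for the measure with unit atoms at distinct points $a_0,\dots,a_N$,
$$\mathcal K_N(\epsilon,\mu)=\prod_i(\epsilon-a_i)^{-\theta}\sum_{j=0}^Nb_j\,(\epsilon-a_j)^\theta\prod_{i\ne j}(\mu-a_i),\qquad b_j>0.$$
The polynomials in $\mu$ are independent. The rank is therefore $N+1$ if $\theta$ is not an integer, and $\min(N,\theta)+1$ if it is. In either case it exceeds two.

A nonzero minor of this size stays nonzero when the atoms are smoothed into a compactly supported weight $w^\circ$. For the weight $w+tw^\circ$, the corresponding minor of the unnormalized average is a polynomial in $t$ with nonzero leading coefficient. It is therefore nonzero for all small $t>0$.

## 5. A duality relation for the Gaussian weight

For $w=e^{-x^2/2}$ the sum (4) can be performed. The generalized Hermite polynomials satisfy [7]
$$\langle\pi_\lambda(y)B(p,-iy)\rangle_{M,w}=P_\lambda(-ip)\,e^{-\sum p_m^2/2},$$
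$$\tilde\pi_\kappa(\mu)=\frac{e^{\sum\mu_l^2/2\theta}}{\tilde Z}\int\tilde P_\kappa(-iq)\,\tilde B(q,i\mu/\theta)\,|\triangle(q)|^{2/\theta}e^{-\sum q_l^2/2\theta}\,dq,$$
where $\tilde Z=\int|\triangle(q)|^{2/\theta}e^{-\sum q_l^2/2\theta}dq$ is Mehta's integral in $L$ ordered variables.

Substitute these formulas in (4), and apply (19) with $x=-i(p,0^{N-M})$ and $\mu=-iq$. We obtain
$$\begin{aligned}\mathcal K_N(\epsilon,\mu)={}&\frac{(-i)^{NL}c_N\,e^{\sum\mu_l^2/2\theta}}{\tilde Z}\iint|\triangle(q)|^{2/\theta}|\triangle(p)|^{2\theta}\prod_{l,m}(q_l-p_m)\\&\times\prod_lq_l^{N-M}e^{-q_l^2/2\theta}\prod_m|p_m|^{\theta(N-M+1)-1}e^{-p_m^2/2}\;\tilde B(q,i\mu/\theta)\,A(p,\epsilon)\,dq\,dp.\end{aligned}\tag{20}$$
This extends the duality relation in section 6 of [1] to all $\beta$.

## 6. The scaling limit and general potentials

**The limit functions.** Fix $0\le k\le L$. Introduce groups of variables $\xi^+,\xi^-,\eta^+,\eta^-$ of sizes $k$, $L-k$, $M_+$, $M_-$, and put
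$$q=\big(\sqrt{1+\xi^+},-\sqrt{1+\xi^-}\big),\qquad p=\big(\sqrt{1+\eta^+},-\sqrt{1+\eta^-}\big).$$
Define
$$\Phi=\tilde B(q,iu)A(p,\theta v)\prod_{l<l'}(|q_l|+|q_{l'}|)^{\mp2/\theta}\prod_{m<m'}(|p_m|+|p_{m'}|)^{\mp2\theta}\prod_{l,m}(|q_l|+|p_m|)^{\mp1}.\tag{21}$$
The upper sign is taken when the two variables have the same sign, and the lower sign otherwise.

By section 2, $\Phi$ is analytic near $\xi=\eta=0$, with bounds locally uniform in $u,v$. It is symmetric within each group. Let $\Phi_{d_k}$ be its homogeneous Taylor component of degree $d_k=kM_++(L-k)M_-$. Then
$$F_k(v,u)=C_0\int W(\xi^+,\eta^+)\,W(\xi^-,\eta^-)\,\Phi_{d_k}\,d\xi\,d\eta,\tag{22}$$
where each group runs over decreasing real vectors, and
$$W(\xi,\eta)=|\triangle(\xi)|^{2/\theta}|\triangle(\eta)|^{2\theta}\prod_{l,m}(\xi_l-\eta_m)\,e^{-\sum\xi_l^2/4\theta-\sum\eta_m^2/4},$$
$$C_0^{-1}=2^{L+M}(2\pi)^{M/2}\,\Gamma(\theta)^{M(M-1)/2}\,\tilde Z.$$
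Thus $F_k$ is a finite linear combination of products of derivatives of $\tilde B$ and $A$, taken at points with entries $\pm1$.

**Proof of Theorem 2(a).** Put $n=N-M+1$ and $T=\theta n$. By local uniformity it suffices to take $\mu=u\sqrt{\theta/n}$ and $\epsilon=v\sqrt{\theta/n}$.

In (20), rescale $q$ and $p$ by $\sqrt T$, and split the integral according to the number $k$ of positive $q_l$. Then pass to $\xi=q^2-1$ and $\eta=p^2-1$. The negative $q_l$ contribute the sign $(-1)^{(L-k)N}$, and we obtain exactly
$$\mathcal K_N=\frac{|c_N|\,e^{\sum\mu_l^2/2\theta}}{2^{L+M}\tilde Z}\Big(\frac Te\Big)^{n(L+\theta M)/2}T^{[L(L-1)/\theta+\theta M(M-1)+LM]/2}\sum_ke^{i\pi N(k_0-k)}I_k.\tag{23}$$
Here
$$I_k=\int W_T(\xi^+,\eta^+)\,W_T(\xi^-,\eta^-)\,\Phi\,d\xi\,d\eta,$$
and $W_T$ is $W$ with its Gaussian factor replaced by
$$\prod_l(1+\xi_l)^{T/2\theta-1}e^{-T\xi_l/2\theta}\prod_m(1+\eta_m)^{T/2-1}e^{-T\eta_m/2},\qquad\xi_l,\eta_m>-1.$$

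The first $d_k$ orders of the Laplace expansion of $I_k$ cancel. To see this, observe that in the variables $T(1+\eta)/2$ and $T(1+\xi)/2$ the two weights above form a Laguerre pair $w,\tilde w$ with $a=T/2$. So (18) applies to each factor $W_T$. Every Taylor component of $\Phi$ of degree less than $d_k$ therefore integrates to zero.

Put
$$2e_k=L+M+2d_k+\frac{k(k-1)+(L-k)(L-k-1)}\theta+\theta\sum_\pm M_\pm(M_\pm-1).$$
After rescaling $\xi,\eta$ by $T^{-1/2}$, the component of degree $d_k$ contributes $T^{-e_k}(F_k/C_0+o(1))$. On a small fixed neighbourhood of the origin, the Taylor remainder contributes $O(T^{-e_k-1/2})$.

Outside this neighbourhood the remainder's contribution is exponentially small. Indeed, $\log(1+t)-t$ is bounded above by a negative constant away from $t=0$, and the integral converges absolutely at $T=\theta$. That convergence is locally uniform in $u,v$, by (14) with $N=M$ and the bound on $\tilde B$. Hence
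$$I_k=T^{-e_k}\big(F_k/C_0+o(1)\big).$$

Stirling's formula gives
$$\prod_{m=1}^M\Gamma(\theta(N-m+1))\sim(2\pi)^{M/2}(T/e)^{MT}\,T^{\theta M(M-1)/2-M/2}.$$
Apart from its phase, the $k$-th term of (23) is therefore $(T/e)^{nQ/2}(F_k+o(1))$ times $T$ to the power
$$\frac{L(L-1)}{2\theta}+\frac{LM+M}2-e_k=\frac{Q^2/4-(k-k_0)^2}{\theta}+\frac{Q(M-1)}2.$$
Since $(T/e)^n\sim(\theta N/e)^N(\theta N)^{1-M}$, formula (5) follows. ∎

For example, take $\beta=1$ and $L=M_+=M_-=1$, with $\operatorname{Im}v_1>0>\operatorname{Im}v_2$. Then (9) is an integral for the Macdonald function $K_0$. With $X=-i(v_1-v_2)/2$, formula (22) gives
$$F_1\propto e^{iu}\big[\,i(2u-v_1-v_2)K_0(X)+2XK_1(X)\big],$$
which is the combination found in [15].

**Proof of Theorem 2(b).** We call $V$ *regular* if it satisfies the hypotheses of [26]:

- $V$ is real analytic on $\mathbb R$.
- For some $x_0,c,C>0$ and all $x\ge x_0$, we have $V'(x)\ge c$ and $\sup_{x_0\le y\le x}V'(y)/y\le CV(x)$. The same holds for $V(-x)$.
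- The equilibrium density is supported on one interval, is positive inside it, and vanishes like a square root at its ends.
- The effective potential attains its minimum only on that interval.

Put
$$y_i=\pi\rho N(x_i-E),\qquad f_N(z)=\sum_i\frac1{z-y_i},\qquad\kappa=\frac{V'(E)}{2\pi\rho}.$$
We use two published results. The first is the local law of Bourgade, Mody and Pain [26, Theorem 1.1]. For $z$ in a compact subset of the upper half-plane, it gives
$$\|f_N(z)-\kappa+i\|_{L^r}\le\frac{C\sqrt r}{\operatorname{Im}z}+\frac{Cr}N+o(1),\qquad r\ge1.\tag{24}$$
Here $C$ does not depend on the compact set, and $o(1)$ does not depend on $r$. In particular, each exponential moment of $|f_N(z)|$ stays bounded as $N\to\infty$.

The second is Shcherbina's bulk universality theorem [27]. For smooth compactly supported test functions $\varphi$, the joint moments of the statistics $\sum_i\varphi(y_i)$ have limits independent of $V$ and $E$. Since $|\sum\varphi(y_i)|\le C_\varphi|f_N(i)|$, these moments determine the limiting laws.

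Because $L=\theta M$, the quantity averaged in (6) is
$$X_N=\prod_i\prod_l(u_l-y_i)\prod_m(v_m-y_i)^{-\theta}.$$
Suppose first that $\theta M_+$ of the $u_l$ lie in the upper half-plane and $\theta M_-$ in the lower. The exponents then sum to zero in each half-plane, so $X_N=e^{Y_N}$ with
$$Y_N=\sum_l\int_{\pm i}^{u_l}f_N(z)\,dz-\theta\sum_m\int_{\pm i}^{v_m}f_N(z)\,dz.$$
Each path stays in one half-plane. By (24) and Jensen's inequality, $X_N$ is bounded in $L^2$, locally uniformly in $u,v$.

Let $0\le\varphi\le1$ be a smooth cutoff equal to one on $[-1,1]$. On the upper paths replace $f_N(z)$ by
$$\kappa-i+\sum_i\varphi(y_i/T_2)\Big(\frac1{z-y_i}-\frac1{iT_1-y_i}\Big),$$
and use the conjugate approximation on the lower paths. We have
$$\sum_{|y_i|>T_2}y_i^{-2}\le \frac{2|f_N(iT_2)|}{T_2}.$$
So (24) bounds the upper limit of the $L^1$ error, as $N\to\infty$, by $C/T_1+C(T_1)/T_2$.

The constant $\kappa$ contributes $\kappa(\sum u_l-\theta\sum v_m)$ to $Y_N$. The rest of the approximation has a limiting law independent of $V$ and $E$. Let $T_2\to\infty$ and then $T_1\to\infty$, and use the $L^2$ bound. It follows that
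$$e^{-\kappa(\sum u_l-\theta\sum v_m)}\langle X_N\rangle$$
differs by $o(1)$ from its value for $V=x^2/2$, $E=0$. That value tends to $F_{\theta M_-}$ by (5), since $Q=0$ and $k_0=\theta M_-$.

For arbitrary $u$, replacing $u_l$ by $\operatorname{Re}u_l\pm i(1+|\operatorname{Im}u_l|)$ increases $|X_N|$, whichever signs are chosen. The holomorphic functions $\langle X_N\rangle$ are therefore locally bounded for all $u$. Vitali's theorem extends (6) to all $u$ and makes the convergence locally uniform. ∎

## 7. Conclusions

For the classical weights, the finite expansion in orthogonal polynomials and Cauchy transforms found in [1] persists at every $\beta>0$. The polynomials belong to the dual index $4/\beta$, and the Cauchy transforms to $\beta$. For rational $\beta$ the expansion yields the bulk limit of all ratios with equally many characteristic polynomials in the numerator and denominator, for any regular potential. Two cases are not treated here: integer powers in the denominator at irrational $\beta$, and ratios outside the hypotheses of Theorem 2(b) away from the centre of the Gaussian spectrum.
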